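# How much arithmetic does a finite relation interpret? A sharp form of the Doron–Shelah dichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Doron and Shelah proved that a second-order quantifier on finite universes is either interpretable by sets and injections or interprets arbitrarily long initial segments of arithmetic. We prove this dichotomy at every scale, with optimal bounds. For each $\varepsilon>0$, either a bounded number of copies of a finite structure define arithmetic on $m$ points, or the structure is quantifier-free definable from $\varepsilon m$ constants and $m^\varepsilon$ sets and injections. We then determine exactly which lengths of arithmetic a given quantifier interprets, in terms of a combinatorial invariant. All results hold in every arity.

## 1. Introduction

Fix a finite relational signature with arities at most $n$, where $n\ge2$. All constants may depend on it. Let $\mathcal R$ be a finite structure with universe $U$, and put $N=|U|$. A *copy* of $\mathcal R$ is its image under a permutation of $U$. A *cover* of a set $F$ of tuples is a subset of $U$ meeting every tuple of $F$. We write $\operatorname{cov}F$ for the least size of a cover.

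A relation on $U$ is *$q$-definable* if it is defined by a first-order formula of quantifier rank at most $q$ from $q$ copies of $\mathcal R$ and at most $q$ individual parameters. For families of relations, the interpretability order $Q_S\le_{\rm int}Q_R$ of [Sh, DS] says that $S$ is $q$-definable from $R$, with $q$ independent of the universe.

Those papers do not allow parameters. Parameters are redundant unless $N\le n^2+n$ or $R$ is invariant under all permutations. Indeed, choose a transposition $\pi$ with $R\triangle\pi R\neq\emptyset$. The minimum covers of this relation have size at most 2, so their union is a nonempty definable set of size at most $n^2+n$. Every singleton is a difference of two copies of that set.

Let $\operatorname{ord}_q(\mathcal R)$ be the largest size of a $q$-definable linear order on a subset of $U$. Let $\operatorname{ar}_q(\mathcal R)$ be the largest $m$ such that an isomorphic image of the relational structure $(\{0,\dots,m-1\},\le,+,\times)$ on a subset of $U$ is $q$-definable. Clearly $\operatorname{ar}_q\le\operatorname{ord}_q$.

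### Previous results

Shelah [Sh] identified the sets and injections carried by $Q_R$. He also classified these quantifiers up to polynomial changes of size under *expressibility*, where the defining formulas may themselves contain $Q_R$. This does not determine $\operatorname{ar}_q$. For example, copies of a perfect matching define all injections, but only bounded linear orders.

For interpretability, Doron and Shelah [DS, Theorem 1.3] proved that either $Q_R$ is interpretable by sets and injections, or some $\operatorname{ar}_q$ is unbounded on the family. They state no rate. Their proof uses Ramsey's theorem and constants of super-exponential growth.

The same dividing line later appeared as *mutual algebraicity*, in the work of Laskowski [La] and Laskowski and Terry [LT]. Braunfeld and Laskowski [BL, Theorem 3.2] showed that every theory that is not mutually algebraic defines, in a monadic expansion of a model, an equivalence relation with infinitely many infinite classes. For graph classes, see the near-twin characterization in [GHLOR] and the duality between bounded degree and star forests in [BNOS].

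These dichotomies separate bounded from unbounded behaviour. I know of no earlier polynomial bound in arbitrary arity, and of no earlier determination of the growth of $\operatorname{ar}_q$.

### New results

Let $G$ be a graph on $U$. Write $\mathcal N_G(X)$ for the set consisting of $X$ and all its neighbours. A tuple is *connected* if its entries induce a connected subgraph. The subgraph induced by the entries of an arbitrary tuple splits that tuple into connected subtuples, its *components*.

**Definition.** Let $A\subseteq U$, and let $c$ be a colouring of the connected tuples of length at most $n$ that avoid $A$. The *pattern* of a tuple records:

- the partition of its positions into components;
- each component that meets $A$, in full;
- the colour of every other component.

The triple $P=(G,A,c)$ is a *presentation* of $\mathcal R$ if membership in each relation of $\mathcal R$ depends only on the pattern.

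Presentations exist, since we may take $A=U$. Enlarging $A$ and restricting $c$ preserves being a presentation.

**Theorem A (the dichotomy at every scale).** *For every $\varepsilon>0$ there is $q$ such that, for every finite $\mathcal R$ and every $1\le m\le N$, at least one of the following holds.*

1. *$\operatorname{ar}_q(\mathcal R)\ge m$.*
2. *$\mathcal R$ has a presentation with $|A|\le\varepsilon m$, at most $m^\varepsilon$ colours, and maximum degree at most $m^\varepsilon$.*

Section 6 shows that $\varepsilon m$ cannot be replaced by $o(m)$, and that neither occurrence of $m^\varepsilon$ can be replaced by $m^{o(1)}$. It also derives the statement in the abstract, and recovers the Doron–Shelah theorem from the case of constant $m$.

To determine the exact length, attach the following quantities to a presentation $P$. Let $k(P)$ be the number of colours and $s(P)$ the maximum degree of $G-A$, each replaced by 2 if it is smaller. Put
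$$\Gamma_P(t)=\max_{|X|\le t}|\mathcal N_G(X)|,\qquad \Phi_C(k,s)=\min\{\exp_C(k),\,k^{s^C}\}.$$
Here $C$ is a positive integer and $\exp_C$ is the $C$-fold iterate of $x\mapsto2^x$. Writing $\Gamma_P^{(C)}$ for the $C$-fold iterate of $\Gamma_P$, define
$$\alpha_C(\mathcal R)=\min_{P=(G,A,c)}\ \Gamma_P^{(C)}\Big(|A|+\Phi_C\big(k(P),s(P)\big)\Big).$$

**Theorem B (the exact length).**

1. *For every $q$ there is $C$ such that $\operatorname{ord}_q(\mathcal R)\le C\alpha_C(\mathcal R)$ for all finite $\mathcal R$.*
2. *For every $C$ there is $q$ such that $\operatorname{ar}_q(\mathcal R)\ge\min\{N,C\alpha_C(\mathcal R)\}$ for all finite $\mathcal R$.*

*Consequently, for every family $\mathfrak R$ of finite relations and every function $m(U)\le|U|$, the following are equivalent, with parameters allowed:*

- *$Q_{\mathfrak R}$ interprets arithmetic on $m(U)$ points;*
- *$Q_{\mathfrak R}$ interprets a linear order on $m(U)$ points;*
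- *for some $C$, we have $m(U)\le C\alpha_C(\mathfrak R[U])$ for all $U$.*

An interpretation by a general quantifier $Q_K$ uses boundedly many members of $K$. So Theorem B covers these quantifiers too, by applying it to the structures formed by such members.

The next corollary shows that both terms of $\Phi_C$ are needed.

**Corollary C.** *Let $2\le k\le\sqrt N$ and $2\le s=N^{o(1)}$ be functions of $N$. On an $N$-element set, let $E_1$ be an equivalence relation with $k$ classes whose sizes differ by at most one. Let $E_2$ be one whose class sizes lie between $s$ and $2s$. Then $\{Q_{E_1},Q_{E_2}\}$ interprets arithmetic on the whole universe if and only if $\Phi_C(k,s)\ge N$ for some constant $C$.*

For example, $k\approx\log\log\log N$ and $s\approx\sqrt{\log N}$ suffice. If $k\approx\log^*N$, no $s=N^{o(1)}$ suffices.

**Sources of ideas.** Section 2 is a locality argument in the style of Gaifman [Ga]. Lemma 2 is a version of results of Shelah [Sh], and its twin counting resembles [PV]. Partitions into cells with majority truth values appear in [DS] and [LT]. The grid in Lemma 3 is standard (see [BL]). Iterated coding by words, as in Lemma 4, is familiar from [FG]. Our method is to let the lengths of definable orders play the role of the finite cardinals. Doing so avoids Ramsey's theorem and loses only constant factors.

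## 2. The upper bound

We prove Theorem B(1). Fix a presentation with parameters $k,s,\Gamma$. Suppose a formula $\varphi(x,y)$ of rank $q\ge1$ defines a linear order on $X$ from $q$ copies and $q$ parameters. Constants in this section depend on $q$.

The copies have presentations $(G_i,A_i,c_i)$. Let $H=\bigcup G_i$, and let $A^*$ consist of $\bigcup A_i$ and the parameters. Distances are measured in $H$.

If $\operatorname{dist}(a,A^*)>2^q$, let $\mathcal B(a)$ be the ball of radius $2^q$ about $a$, with $a$ distinguished. Equip it with the graphs $G_i$, the colour classes of the $c_i$ in each length, and the relations $\operatorname{dist}\le2^j$ for $0\le j\le q$. The *local type* of $a$ is the rank-$q$ theory of $\mathcal B(a)$.

There are $O(k)$ relation symbols, of bounded arity, so there are at most $\exp_{q+1}(O(k))$ local types. Each ball avoids $A^*$ and so has $s^{O(1)}$ points. Hence there are also at most $k^{s^{O(1)}}$ isomorphism types of balls. For large $C$, the number of local types is therefore at most $\Phi_C(k,s)$.

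**Claim.** If $a,b$ have the same local type and $\operatorname{dist}(a,b)>2^{q+1}$, then $\varphi(a,b)\leftrightarrow\varphi(b,a)$.

We play the Ehrenfeucht–Fraïssé game. Duplicator maintains a partial involution that exchanges tuples $\bar u,\bar v$ and fixes a set $F$. Initially $\bar u=a$, $\bar v=b$ and $F=A^*$. With $j$ rounds left, she ensures that:

- $(\mathcal B(a),\bar u)\equiv_j(\mathcal B(b),\bar v)$;
- the entries of $\bar u$ and $\bar v$ lie within $2^q-2^j$ of $a$ and $b$, respectively;
- $\operatorname{dist}(F,\bar u\bar v)>2^j$.

If Spoiler plays within $2^{j-1}$ of $\bar u\bar v$, she extends both tuples using the game on the balls. The distance relations ensure that her answer also lies within $2^{j-1}$ of the corresponding old entry. Otherwise she adds his point to $F$. The three conditions persist.

At the end, $\bar u$, $\bar v$ and $F$ are pairwise at distance greater than 1. So every $G_i$-component of a tuple from their union lies in one of the three. The involution therefore preserves patterns, and hence all the copies. This proves the claim.

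Choose $T\subseteq X$ containing one point of each local type that occurs in $X$. By the claim, $X$ lies within distance $2^{q+1}$ of $A^*\cup T$. We have $|\mathcal N_H(Y)|\le q\Gamma(|Y|)$ for all $Y$, and $\Gamma(ut)\le u\Gamma(t)$ for positive integers $u,t$. Thus
$$|X|\le O(1)\cdot\Gamma^{(2^{q+1})}\big(|A|+\Phi_C(k,s)\big).$$
Increasing $C$ finishes the proof. ∎

## 3. Definable orders in an ultraproduct

We prove Theorems A and B(2) by compactness, so we obtain no explicit value of $q$. If one of them fails, choose a counterexample for each $q$ and take a nonprincipal ultraproduct.

In Sections 3–5, $\mathcal R,U,N$ refer to this ultraproduct. Numbers may be nonstandard, but arities are standard. Subsets of $U$, relations and permutations are internal. By Łoś's theorem, finite combinatorics applies to them, including induction and greedy constructions. The notation $O(t)$ means at most a standard multiple of $t$.

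*Definable* means first-order definable from finitely many copies of $\mathcal R$ and finitely many parameters. Definable relations are closed under first-order operations and under permutations of $U$. If $N$ is standard, everything is definable, so we assume it is not. Put
$$I=\{t:\text{some linear order on }t\text{ points is definable}\}.$$
This is an initial segment containing the standard numbers. It need not be internal.

**Lemma 1.** *Let $t\in I$. Then $\min(2t,N)\in I$, every relation with $O(t)$ tuples is definable, and arithmetic on $t$ points is definable.*

*Proof.* For the first assertion, concatenate two orders. For the others, we may assume that $t$ is nonstandard.

Split an $r$-ary relation with $O(t)$ tuples into finitely many pieces with at most $t/(r+1)$ tuples each. Index one piece by a set $X$ disjoint from its set $Y$ of entries. Then $|X\cup Y|\le t$, and $X,Y$ are definable as fields of orders. To define a coordinate map $X\to Y$, order $X\cup Y$ so that each $y\in Y$ is immediately followed by its preimages. The coordinate maps define the piece.

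Finally, write the numbers below $t$ with two digits in base $\lceil\sqrt t\rceil$. The digit maps, and the addition and multiplication tables for digits, have $O(t)$ tuples. Schoolbook arithmetic on two-digit numbers is first-order in them. ∎

Two points are *twins* if their transposition is an automorphism. This is a definable equivalence relation. For a structure or relation $S$ on $U$, let $\sigma(S)$ be the number of points outside a largest twin class of $S$. Let $\tau$ be the number of twin classes of $\mathcal R$, so that $\tau\le\sigma(\mathcal R)+1$.

**Lemma 2** (cf. [Sh]). *Every set of size $O(\sigma(\mathcal R))$ is definable, and so is every partial injection of size $O(\tau)$.*

*Proof.* **Sets.** Let $J$ consist of the $t\le N$ such that all sets of size at most $t$ are definable. Assume $N\notin J$, as otherwise we are done. Then $J$ is closed under addition, and $t/N$ is infinitesimal for $t\in J$.

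If $X$ is definable, every set of size at most $\min(|X|,N-|X|)$ is a difference of two copies of $X$. Hence, for definable $S$,
$$\sigma(S)\le N/2\ \Longrightarrow\ \sigma(S)\in J.\tag{1}$$
Also, if $S$ is first-order in relations $S_1,\dots,S_l$ and $p$ parameters, then $\sigma(S)\le p+\sum\sigma(S_i)$. It suffices to show that $\sigma(S)\in J$ for every definable $S$. We use induction on the arity $r$, the case $r=0$ being trivial.

The relation $S\triangle(a\,b)S$ is first-order in $a,b$ and the relations obtained by fixing one coordinate of $S$ at $a$ or $b$. So its $\sigma$-value lies in $J$, and the same holds for copies of $S$. Now build any permutation $\pi$ one transposition at a time. By (1), the property $\sigma(S\triangle\pi S)\le N/2$ is preserved at each step. Internal induction gives $\sigma(S\triangle\pi S)\in J$ for all $\pi$.

Suppose $\sigma(S)>N/2$. A maximal family of disjoint pairs $\{a_i,b_i\}$ of non-twins of $S$ has at least $N/4$ members. Choose $\bar u_i\in S\triangle(a_i\,b_i)S$. Each $\bar u_i$ meets at most $r$ other pairs, and a digraph of outdegree at most $r$ is $(2r+1)$-colourable. So we can keep $\lfloor N/(8r+4)\rfloor$ indices in such a way that no retained $\bar u_i$ meets another retained pair.

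Let $\pi$ exchange the points of each retained pair, and put $D=S\triangle\pi S$. Every retained $\bar u_i$ lies in $D$, and every tuple of $D$ contains a moved point. Since $\sigma(D)\in J$, the largest twin class of $D$ contains some retained pair $a_i,b_i$, and also two unmoved points outside $\bar u_i$. Replacing $a_i,b_i$ by these points in $\bar u_i$ gives a tuple of $D$ with no moved point. This contradiction, together with (1), completes the induction.

**Injections.** Types in this part are atomic types in $\mathcal R$. Call $X$ *separated* if its points have distinct types over $U\setminus X$. They then have distinct types over some $B(X)\subseteq U\setminus X$ of size at most $n|X|$: add the parameters of one distinguishing formula at a time.

Let $\lambda$ be the largest size of a separated set $X$. Then $\lambda\le\tau$, so $X$ and $B(X)$ are definable. Every permutation $\pi$ supported on $X$ is definable. Indeed, $\pi(x)$ is the unique point of $X$ whose type over $B(X)$ in $\pi\mathcal R$ equals that of $x$ in $\mathcal R$. Restrictions, copies and finite unions now give all injections of size $O(\lambda)$.

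It remains to show that $\tau=O(\lambda)$. Let $T$ be a transversal of the twin classes. For $i=1,\dots,n$, choose a maximal separated subset $X_i$ of $T\setminus\bigcup_{i'<i}X_{i'}$. Put $B=\bigcup_i(X_i\cup B(X_i))$, so that $|B|\le n(n+1)\lambda$.

Let $y\in T\setminus B$. By maximality, $y$ has the same type over $U\setminus(X_i\cup\{y\})$ as some point of $X_i$. That point is determined by the type of $y$ over $B$. Thus points $y,y'\in T\setminus B$ of the same type over $B$ have the same type over $U\setminus(X_i\cup\{y,y'\})$ for every $i$. An atomic formula in one variable has at most $n-1$ parameters, so it misses some $X_i$. Hence $y,y'$ have the same type over $U\setminus\{y,y'\}$.

If $n+1$ points of $T\setminus B$ had the same type over $B$, they would be twins. Indeed, two of them can be exchanged in any tuple of length at most $n$ by at most three replacements, using a spare point. Finally, at most $\lambda$ types over $B$ are realized outside $B$, since their representatives form a separated set. So $\tau\le|B|+n\lambda$. ∎

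Write $\operatorname{Pre}(M,k)$ if every linear preorder with at most $M$ points and at most $k$ classes is definable. For $M\le N$, the statement $\operatorname{Pre}(M,M)$ implies $M\in I$.

**Lemma 3.**

(a) *$\operatorname{Pre}(M,k)$ implies $\operatorname{Pre}(CM,k^C)$ for every standard $C$.*

(b) *Suppose all sets of size at most $M$ are definable, and some definable linear preorder on $M$ points has all classes of size at most $M/k$. Then $\operatorname{Pre}(M,k)$ holds. In particular, if $M\le k^{O(1)}$, then $M\in I$.*

(c) *Suppose all sets of size at most $u^2$ are definable, and a definable equivalence relation has $u$ classes of size at least $u$. Then $u\in I$.*

*Proof.* We may assume that $M$ is nonstandard.

(a) A preorder with at most $k^C$ classes is the lexicographic combination of $C$ preorders with at most $k$ classes. To increase the number of points, split the domain into finitely many parts of size at most $M/2$. The preorder is the union of its restrictions to unions of two parts.

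(b) If $k$ is standard, sets suffice. Otherwise consider a target preorder with at most $M/2$ points and at most $k/2$ classes, of sizes $m_1,m_2,\dots$. In the given preorder choose consecutive intervals of classes, the $i$th having between $m_i$ and $m_i+M/k$ points. There is room for all of them. The intervals are definable from a set marking their first classes. Keeping $m_i$ points of the $i$th interval gives a copy of the target. Now apply (a).

(c) Restrict to $u$ classes of size $u$. Two copies give the rows and columns of a $u\times u$ grid. Name the diagonal and the upper triangle. For diagonal points, put $x\le y$ if the row of $x$ meets the column of $y$ in the triangle. ∎

**Lemma 4 (amplification).** *Let $k,s\ge2$. Suppose $\operatorname{Pre}(M,k)$ holds, and some definable equivalence relation on $M$ points has all class sizes between $\sqrt s$ and $\sqrt M$. Then $\operatorname{Pre}(M,\Phi_C(k,s))$ holds for every standard $C$.*

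*Proof.* We may assume that $M$ is nonstandard. All sets of size at most $M$ are definable. Put $v=\lceil\sqrt s\rceil$, $u=\min(k,v)$ and $K=k^u$. We first prove $\operatorname{Pre}(M,K)$, which is clear for standard $K$.

Assign words of length $u$ over $k$ letters to the classes in turn, always choosing a word so far assigned to the fewest points. Each word receives at most $M/K+\sqrt M$ points.

In each class, select $u$ points to carry the letters of its word. Two preorders on the selected points record position and letter. Both have at most $k$ classes, so both are definable. Lexicographic comparison of words is first-order in them and the equivalence relation. We obtain a definable linear preorder on $M$ points with classes of size at most $2M/\min(K,\sqrt M)$. Lemma 3(a,b) gives $\operatorname{Pre}(M,\min(K,M))$, which is $\operatorname{Pre}(M,K)$.

Iterate this, with $k_0=k$ and $k_{i+1}=k_i^{\min(k_i,v)}$. If $k_i\le v$ for all $i<C$, then $k_C\ge\exp_C(k)$. Otherwise $k_i>v$ for all $i\ge C$, and $k_{3C}\ge k^{v^{2C}}\ge k^{s^C}$. ∎

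If $N\in I$, Lemma 1 and Łoś's theorem already contradict the choice of counterexamples. **In Sections 4 and 5 we assume $N\notin I$.**

Then $I$ is closed under addition, so $t/M$ is infinitesimal whenever $t\in I$ and $M\notin I$. We also have *overspill*: an internal property that holds throughout $I$ holds at some $M\notin I$, which can be chosen below any prescribed number outside $I$.

Call a set *negligible* if its size is in $I$. Such a set is definable and has a definable linear order. Call a number $d$ *$j$-small* if $d^j\in I$.

## 4. The structure theorem

**Proposition 5.** *For every standard $j\ge2$ there is a presentation $(G,A,c)$ in which $A$ is negligible, and the maximum degree and the number of colours are $j$-small. If $\tau\in I$, then $G$ can be taken edgeless. If $\tau\notin I$, then $G$ and $c$ can be taken definable, with colours represented by points of $U$.*

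This implies Theorem A. In an ultraproduct of counterexamples, Lemma 1 gives $m\notin I$. For $j\ge1/\varepsilon$, the presentation then satisfies alternative 2, contrary to Łoś's theorem.

### 4.1. Few twin classes

Suppose $\tau\in I$. Let $n_1\ge n_2\ge\cdots$ be the sizes of the twin classes, padded with zeros. Choose the least $k\ge2$ with $\sum_{i>k}n_i\le k^j$. Let $A$ be the union of all classes after the first $k$, let $G$ be edgeless, and colour by twin class. This is a presentation, so it suffices to show that $k^j\in I$.

We may assume that $k$ is nonstandard. Put $M=(k-1)^j$. By minimality, $M<\sum_{i\ge k}n_i\le\sigma(\mathcal R)$. There is a set of $M$ points with at most $M/(k-1)$ points in each twin class. If $n_{k-1}\ge M/(k-1)$, take that many points from each of the first $k-1$ classes. Otherwise take any $M$ points from the later classes.

An order on a transversal definably orders the twin classes. Lemmas 2 and 3(b) give $M\in I$. Since $k^j\le2M$, we are done.

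### 4.2. Cells

**For the rest of Section 4, assume $\tau\notin I$.** By Lemma 2, every family of $O(\tau)$ pairwise disjoint $r$-tuples is definable. We identify such a family with the set of its first entries.

For a relation $S(\bar x;\bar y)$, we call $\bar x$ the *object variables*. The *fibres* of $S$ are the sets $S_{\bar b}=\{\bar a:S(\bar a;\bar b)\}$.

**Lemma 6.** *Let $S(\bar x;\bar y)$ be definable, with $r=|\bar x|\ge1$, and let $j\ge4$ be standard. There is a $j$-small $d_0$ with the following property. For every $j$-small $d\ge d_0$, there are a negligible set $A$ and a partition of $(U\setminus A)^r$ into at most $d$ cells such that:*

1. *For each cell $p$ and each $\bar b$, exactly one of $p\cap S_{\bar b}$ and $p\setminus S_{\bar b}$ has a cover of size at most $d$. In the second case we say that $S_{\bar b}$ **almost contains** $p$.*
2. *Each cell contains a **sample** of $(d+1)^2$ pairwise disjoint tuples.*
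3. *With cells labelled by points, the relations "$\bar x\in p$" and "$S_{\bar y}$ almost contains $p$" are definable.*

*Proof.* Put $l=|\bar y|$. Adding a dummy variable if necessary, assume $l\ge1$. For $h\ge2$, put $w=w(h)=4h(lh)^l$. An *$h$-block* consists of:

- a family $F$ of $hw$ pairwise disjoint $r$-tuples, divided into $h$ groups of size $w$;
- a set $B$ of size at most $lh$ such that any two tuples from different groups are distinguished by some $S_{\bar b}$ with $\bar b\in B^l$.

We first find $h$ and a negligible set $A$ such that $d_0=rhw$ is $j$-small and no $h$-block has its family inside $(U\setminus A)^r$.

**Case 1: $I$ is closed under squaring.** We claim that if an $h$-block exists and $hw\le\tau$, then $h\in I$.

Order $B$ arbitrarily and list $B^l$ lexicographically. Each initial segment of this list is definable from finitely many subsets of $B$ and parameters. So the equivalence relation $E_i$ on $F$, given by agreement on the first $i$ fibres, is definable for each $i$.

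Call a class *large* if it has at least $h$ members. Suppose every $E_i$ has at most $h/2$ large classes. Each step splits each class into at most two, so it moves at most $h^2$ tuples out of large classes. At the start all tuples lie in one large class. At the end at least $h/2$ groups contain no large class. Hence $hw/2\le h^2(lh)^l$, which is false. So some $E_i$ has more than $h/2$ large classes, and Lemma 3(c) proves the claim.

By overspill, $hw(h)\le\tau$ for some $h\notin I$, and for this $h$ there is no $h$-block. By the claim, the least $h\ge2$ without an $h$-block lies in $I$. Take that $h$, and $A=\emptyset$.

**Case 2: there is $t\in I$ with $t^2\notin I$.** Put $h=\lfloor t^{1/(j(l+3))}\rfloor$. Then $h$ is nonstandard, $d_0\le h^{l+3}$ is $j$-small, and some standard power of $h$ lies outside $I$.

Take a maximal collection of $h$-blocks whose families use pairwise disjoint sets of points. Let $g$ be its size. It suffices to show that $ghw\in I$, since $A$ can then consist of all these points.

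Suppose $ghw\notin I$. Let $i\ge1$ be the least standard number with $h^i\cdot hw\notin I$. Keep $g'=\min(g,h^i,\lfloor\tau/(hw)\rfloor)$ blocks, and put $M=g'hw$. Then
$$M\notin I,\qquad M/h\in I,\qquad M\le\tau,\qquad M\le h^{O(1)}.$$
The union $B^*$ of the sets $B$ of these blocks has size at most $g'lh\le M/h$. So it has a definable order.

Compare two of the $M$ tuples by their truth values at the lexicographically first $\bar b\in(B^*)^l$ where they differ. This gives a definable linear preorder. Each class meets at most one group of each block, so it has at most $g'w=M/h$ members. Lemma 3(b) gives $M\in I$, a contradiction.

**Construction of the cells.** Start with the single cell $(U\setminus A)^r$. Split a cell by a fibre whenever both parts have covering number greater than $d_0$. If we reached $h$ cells, we could greedily choose $w$ tuples from each, all pairwise disjoint. Together with the parameters of the splits, these would form an $h$-block. So the process stops with fewer than $h$ cells.

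Now let $d\ge d_0$ be $j$-small. While some nonempty cell has a cover of size at most $r(d+1)^2$, add that cover to $A$ and restrict all the cells. Discard empty cells. This adds $O(d^3)$ points, so $A$ stays negligible. The remaining cells satisfy (2), and hence have covering number greater than $2d$. Together with the stopping rule, this gives (1).

By Lemma 1, the table listing the splits that describe each cell is definable. Thus membership in cells is definable. Divide each sample into $d+1$ groups of $d+1$ tuples. The table of these groups is also definable by Lemma 1. A fibre almost contains a cell exactly when it contains one of that cell's groups entirely. This proves (3). ∎

We call $A$ the *exceptional set*. The entries of all the samples form a negligible set. We will repeatedly use the following consequence of (1) and (2).

> $(*)$ A fibre containing no sample tuple almost contains no cell. If a fibre almost contains no cell, then its tuples avoiding $A$ have a cover of size at most $d^2$.

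### 4.3. Sparse relations are controlled by graphs

For $X\subseteq U$, let $S[X]$ be the union of the fibres $S_{\bar b}$ with all entries of $\bar b$ in $X$. Call a definable relation $S(\bar x;\bar y)$ *sparse* if $S[X]$ has a negligible cover whenever $X$ is negligible. In particular, a definable graph is sparse exactly when neighbourhoods of negligible sets are negligible.

**Lemma 7.** *Let $S$ be definable.*

(a) *If all fibres have covers of size at most a 2-small number $d$, then $S$ is sparse.*

(b) *If $S$ is sparse and $j\ge2$ is standard, there are a negligible set $A$ and a $j$-small number $e$ such that, in each fibre, the tuples avoiding $A$ have a cover of size at most $e$.*

*Proof.* (a) Suppose $X$ is negligible and $\operatorname{cov}S[X]\notin I$. Then $S[X]$ contains $M$ pairwise disjoint tuples for some $M\notin I$ with $M\le\tau$. Order $X$, and preorder these tuples by the lexicographically first $\bar b$ from $X$ whose fibre contains them. Each class has at most $d\le\sqrt M$ members. This contradicts Lemma 3(b).

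(b) Apply Lemma 6 with a $2j$-small $d$. For each cell that is almost contained in some fibre, choose one such fibre. Let $X$ be the negligible set of their parameters. These cells are covered by a cover of $S[X]$ together with at most $d^2$ further points. Add this negligible cover to the exceptional set, and take $e=d^2$. ∎

Say that $(A,G)$ *controls* $S(\bar x;\bar y)$ if $A$ is negligible, $G$ is a sparse graph, and
$$S(\bar a;\bar b)\ \Longrightarrow\ \bar a\text{ meets }A\cup\mathcal N_G(\bar b).$$
Finitely many controlled relations have a common controlling pair, obtained by taking unions.

**Lemma 8.** *Every sparse relation is controlled.*

*Proof.* We use induction on $r=|\bar x|$, for all lengths of $\bar y$ at once.

**The case $r=1$.** We use induction on $l=|\bar y|$. If $l=0$, the set $S$ is itself negligible.

Let $l\ge1$. For each nonempty $J\subseteq\{1,\dots,l\}$, apply Lemma 6 to $S$ with $\bar y_J$ as the object variables. Use a common $4l$-small $d$. Let $X$ consist of all the exceptional sets and all the sample entries. Define
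$$S^J(x;\bar y_{\setminus J})\iff\exists\bar y_J\in X^J\ S(x;\bar y).$$
Since $S^J[Y]\subseteq S[X\cup Y]$, these relations are sparse, and so controlled by induction. Hence the part of $S$ on which some $S^J$ holds is controlled. Let $S'$ be the remaining part.

Suppose $S'(a;\bar b)$ holds. Then $\bar b$ avoids $X$. Moreover, for each nonempty $J$, the set $\{\bar y_J:S(a;\bar y_J,\bar b_{\setminus J})\}$ contains no sample tuple. So $(*)$ gives the following: after fixing $a$ and any proper subset of the coordinates of $\bar y$, the completions to a solution of $S'$ have a cover of size at most $d^2$. Branch repeatedly on a point of the cover and the position it occupies. This shows that each $a$ has at most $(ld^2)^l$ solutions $\bar b$ in $S'$.

Let $T(y;x)$ say that $y$ is the first entry of some $\bar b$ with $S'(x;\bar b)$. The number $(ld^2)^l$ is 2-small, so $T$ is sparse by Lemma 7(a).

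Now apply Lemma 6 to $T$ with $x$ as the object variable. We obtain a 4-small $d'$, an exceptional set $A'$, and a negligible set $X'$ of sample points. The set
$$Y=\{y:\exists x\in X'\ T(y;x)\}$$
is negligible because $T$ is sparse. By $(*)$, each $y\notin Y$ is related to at most $(d')^2$ points $x\notin A'$.

Join distinct points $x,y$ when $T(y;x)$ holds, $x\notin A'$ and $y\notin Y$. This definable graph has degree at most $(ld^2)^l+(d')^2$, so it is sparse by Lemma 7(a). Together with $A'$, it controls the part of $S'$ with $y_1\notin Y$. The rest is controlled by induction, applied to the sparse relation $\exists y_1\in Y\,S(x;\bar y)$.

**The case $r>1$.** Write $\bar x=(x,\bar z)$. We may discard the solutions in which $\bar x$ meets a given negligible set. So by Lemma 7(b) we may assume that all fibres have covers of size at most a 4-small number $e$.

Apply Lemma 6 with $\bar z$ as the object variables and a 4-small $d\ge e$. Let $A_1$ be the exceptional set. Let $Z(x;\bar y)$ say that $S(x,\cdot\,;\bar y)$ almost contains some cell. This relation is definable.

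Suppose $W$ covers $S_{\bar b}$, with $|W|\le e$, and let $a\notin W$. Then $W$ covers $S(a,\cdot\,;\bar b)$. This set cannot almost contain a cell, since cells have covering number greater than $2d$. Thus $Z_{\bar b}\subseteq W$, and $Z$ is sparse. The relation
$$S'(\bar z;x\bar y)\iff S(x,\bar z;\bar y)\wedge\neg Z(x;\bar y)\wedge(\bar z\text{ avoids }A_1)$$
is sparse by $(*)$ and Lemma 7(a). By induction, some pair $(A_2,G)$ controls both $Z$ and $S'$.

Finally, put
$$S''(\bar z;\bar y)\iff\exists x\in\mathcal N_G(\bar z)\ S(x,\bar z;\bar y).$$
If $W$ covers $S[X]$, then $\mathcal N_G(W)$ covers $S''[X]$. So $S''$ is sparse, and by induction some pair $(A_3,G')$ controls it.

We check that $(A_1\cup A_2\cup A_3,\ G\cup G')$ controls $S$. Suppose $S(x,\bar z;\bar y)$ holds and $x\bar z$ avoids the three sets. If $Z(x;\bar y)$ holds, then $x\in\mathcal N_G(\bar y)$. Otherwise $S'$ holds, so $\bar z$ meets $\mathcal N_G(\bar y)$ or $\mathcal N_G(x)$. In the last case $S''$ holds, so $\bar z$ meets $\mathcal N_{G'}(\bar y)$. ∎

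### 4.4. Proof of Proposition 5 when $\tau\notin I$

For every relation $R$ of $\mathcal R$ and every nonempty set of its positions, apply Lemma 6 with those positions as the object variables. Use a common $j'$-small $d$, where $j'$ is a large standard number.

Colour each tuple of length at most $n$ that avoids all the exceptional sets by its length and the list of its cells. For large $j'$, the number of colours is $j$-small. Represent the colours by points. By Lemmas 1 and 6(3), this colouring $c$ is definable.

For each of the relations $R(\bar x;\bar y)$ just considered, form its *deviation relation*. It holds when $\bar x$ lies in a cell $p$ and the truth value of $R(\bar x;\bar y)$ differs from that of "$R_{\bar y}$ almost contains $p$". Its fibres have covers of size at most $d^2$. By Lemmas 7(a) and 8, one pair $(A,G)$ controls all the deviation relations. Include the exceptional sets in $A$. Then
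$$c(\bar a)=c(\bar a'),\quad \bar a\bar a'\text{ avoids }A\cup\mathcal N_G(\bar b)\quad\Longrightarrow\quad \big(R(\bar a;\bar b)\leftrightarrow R(\bar a';\bar b)\big).\tag{2}$$

By Lemma 7(b), there are a negligible set $A'$ and a $j$-small $\Delta$ such that every vertex has at most $\Delta$ neighbours outside $A'$. Add $\mathcal N_G(A')$ to $A$, and then delete all edges meeting $A'$. No point outside the new $A$ loses an edge, so (2) persists. The maximum degree is now at most $\Delta$.

For each colour whose class of tuples avoiding $A$ has a cover of size at most $3n(\Delta+1)$, choose such a cover. Let $A^+$ be the union of $A$ and these covers. It is negligible because $j\ge2$. We claim that $(G,A^+,c)$, with $c$ restricted to connected tuples avoiding $A^+$, is a presentation.

Let $\bar a,\bar a'$ have the same pattern. For each component of $\bar a$ avoiding $A^+$, in turn, choose a tuple $\bar e_i$ of the same colour that avoids both $A$ and $\mathcal N_G(\bar a\bar a'\bar e_1\cdots\bar e_{i-1})$. This is possible because the latter set has at most $3n(\Delta+1)$ points.

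By (2), replacing these components by the $\bar e_i$, one at a time, preserves membership in every relation. The same replacements in $\bar a'$ produce the same final tuple. This proves the claim, Proposition 5 and Theorem A. ∎

## 5. The lower bound

To prove Theorem B(2), it suffices by Lemma 1 to show that $\alpha_C(\mathcal R)\in I$ for each standard $C$.

If $\tau\in I$, use Proposition 5 with $j=2^C$. Then $\Gamma_P(t)\le t$ and $\Phi_C(k,2)\le k^{2^C}\in I$, as required.

Now assume $\tau\notin I$. Take a definable presentation $(G,A,c)$ from Proposition 5, with $j=4$. Let $\Delta$ be its maximum degree and $\Gamma$ its growth function. By Lemma 7(a),
$$\Gamma(I)\subseteq I.\tag{3}$$
For a number $M$, define two quantities.

- $k(M)$ is the least $k\ge2$ such that, for some $Z$ with $|Z|\le nM$, the connected tuples avoiding $A\cup Z$ use at most $k$ colours.
- $s(M)$ is the least $s\ge2$ such that, for some $Z'$ with $|Z'|\le2M$, the graph $G-Z'$ has maximum degree at most $s$.

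Suppose $\Phi_C(k(M),s(M))\le M$ for some $M\in I$. Adding $Z\cup Z'$ to $A$ and using (3), we get $\alpha_C(\mathcal R)\in I$.

Otherwise, overspill gives $M\notin I$ with $M\le\tau$ such that $k=k(M)$ and $s=s(M)$ satisfy
$$\Phi_C(k,s)>M.\tag{4}$$
We will derive the contradiction $M\in I$. Note that $k,s,\Delta\le M^{1/4}$. Also $k$ is nonstandard, since $\exp_C(k)>M$.

**Step 1: $\operatorname{Pre}(M,k)$ holds.** Take a maximal family of pairwise disjoint connected tuples avoiding $A$ in which each colour occurs at most $\lceil M/(k-1)\rceil$ times.

Suppose it has fewer than $M$ members. Then at most $k-1$ colours reach their quota. By maximality, only those colours occur on connected tuples avoiding $A$ and the family. This contradicts the minimality of $k$.

So the family contains $\lceil M/n\rceil$ tuples of one length. Preorder them by colour, using a definable order on the negligible set of colours. The classes have size at most $2M/k$. Lemma 3(a,b) gives $\operatorname{Pre}(M,k)$.

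If $s$ is standard, (4) and Lemma 3(a) now give $M\in I$. So assume that $s$ is nonstandard.

**Step 2: stars.** The graph $G$ contains at least $M/s$ vertex-disjoint stars with $s$ leaves each. Otherwise, deleting a maximal family of such stars would remove at most $2M$ points and leave maximum degree below $s$.

Fix $\lceil M/s\rceil$ of these stars, with set of centres $X$ and set of leaves $Y$. Then $M\le|Y|=s|X|\le2M$, and
$$\Gamma(t)\ge\min(st,M)\quad\text{for all }t.\tag{5}$$

Put $\ell=\lceil\log_2M\rceil$. If $y\in Y$ has $D$ neighbours in $X$, define $i(y)\in\{1,\dots,\ell\}$ by $2^{i(y)-1}\le D<2^{i(y)}$. Give the points $x\in X$ independent random labels $\rho(x)\in\{0,\dots,\ell\}$, with $\Pr(\rho(x)\ge i)=2^{-i}$ for $i\le\ell$.

Call $y$ *good* if it has exactly one neighbour $x\in X$ with $\rho(x)\ge i(y)$, and denote this neighbour by $f(y)$. With $p=2^{-i(y)}$, the probability that $y$ is good is
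$$Dp(1-p)^{D-1}\ge\tfrac12(1-p)^{1/p-1}>\tfrac16.$$

We use the following observation.

> $(**)$ Suppose $Y'$ is a set of good leaves, and $f|Y'$ is definable and takes at most $v$ values. If $|Y'|-v\sqrt s\ge\sqrt M$, then $\lfloor|Y'|-v\sqrt s\rfloor\in I$.

To see this, delete the fibres of $f|Y'$ of size below $\sqrt s$. The others form a definable equivalence relation on $M'\ge|Y'|-v\sqrt s$ points. Its class sizes lie between $\sqrt s$ and $\Delta$, and $\Delta\le\sqrt{M'}$. Since $M'\le2M$, Step 1, Lemmas 3(a) and 4, and (4) give $M'\in I$.

**Step 3: the case $k\ge\ell$.** Choose $\rho$ so that at least $|Y|/6$ leaves are good. The labels $\rho$ and $i$ together form a preorder on $X\cup Y$ with at most $\ell+1$ classes. It is definable by Step 1 and Lemma 3(a), so $f$ is definable. Apply $(**)$ to all the good leaves, with $v=|Y|/s$. We get $\lfloor M/7\rfloor\in I$, and so $M\in I$.

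**Step 4: the case $k<\ell$.** By (4), $s^C\log_2\ell>\log_2M$. Hence $s^{2C}\ge\ell$.

Since $\sum_i1/(2i^2)<1$, some set $Y_i=\{y:i(y)=i\}$ has at least $|Y|/(2i^2)$ points. Put $X_i=\{x:\rho(x)\ge i\}$, and let $Y'$ be the set of good points of $Y_i$. Then $f|Y'$ is definable from $G$, $X_i$ and $Y_i$. Since $s$ is nonstandard and $i^22^{-i}\le9/8$,
$$\mathbb E\big(|Y'|-\sqrt s\,|X_i|\big)\ge\frac{|Y|}{12i^2}-\frac{2^{-i}|Y|}{\sqrt s}\ge\frac{|Y|}{13i^2}\ge\frac M{13\ell^2}.$$
For a suitable $\rho$, observation $(**)$ gives $\lfloor M/(13\ell^2)\rfloor\in I$. We have $s^{4C+1}\ge26\ell^2$. So applying (3) and (5) a total of $4C+1$ times gives $M\in I$.

Every case gives a contradiction. This proves Theorem B. ∎

## 6. Consequences and sharpness

### Sets and injections

Consider a presentation with $k$ colours and maximum degree at most $\Delta$, where $\Delta\ge1$. Split the edges into $2\Delta$ matchings, viewed as partial injections. A connected tuple is determined by one entry together with a *shape*, consisting of its equalities and a spanning tree labelled by matchings. There are $O(\Delta^{n-1})$ shapes.

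For each shape and colour, name the set of first entries of the tuples with that shape and colour. Name the points of $A$ by constants. In this vocabulary the atomic type of a tuple determines its pattern. So $\mathcal R$ is quantifier-free definable from $|A|$ constants, $2\Delta$ injections and $O(k\Delta^{n-1})$ sets. Applying Theorem A with a smaller $\varepsilon$, and using parameters for bounded $m$, gives the statement in the abstract.

To recover the Doron–Shelah theorem, suppose every $\operatorname{ar}_q$ is bounded on a family. Theorem A gives presentations with bounded $|A|$, $k$ and $\Delta$. Lemmas 1, 2 and 3(c) give a constant $u\ge n$ such that fewer than $u$ twin classes have size at least $u$.

Let $W$ contain all the smaller classes and $n$ points of each remaining class, so that $|W|=O(\tau)$. The structure is uniformly definable from its restriction to $W$, the set $W$, and the large classes other than a largest one. The presentation restricts to $W$. Thus boundedly many sets of size $O(\sigma(\mathcal R)+1)$ and injections of size $O(\tau)$ suffice. By Lemma 2, these are in turn interpretable by the quantifier.

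### Sharpness of Theorem A

Fix $q$ and $\varepsilon<1/2$. Below, $k$ and $\Delta$ denote the number of colours and the maximum degree of a presentation.

*The set $A$.* Take a linear order on $t$ points of a much larger universe. Points outside the fields of the copies, other than the parameters, are interchangeable. So $\operatorname{ord}_q<m:=qt+q+2$. In any presentation, two ordered points outside $A$ with the same colour must be adjacent. Hence $|A|\ge t-k(\Delta+1)$. If $k,\Delta\le m^\varepsilon$, this gives $|A|\ge(1-o(1))m/q$.

*Colours and degree.* Take an equivalence relation with $t$ classes of size $v$, or with $v$ classes of size $t$. In both cases Theorem B(1) gives $\operatorname{ord}_q<m$ for some $m=t^{O(1)}$ independent of $v$. Let $v$ be huge, and consider a presentation with $|A|,k,\Delta\le m$.

In the first structure, each class has $\Delta+2$ points outside $A$ of one colour. Different classes need different such colours. Otherwise a nonadjacent equivalent pair and a nonadjacent inequivalent pair would have the same pattern. So $k\ge t$.

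In the second structure, suppose $\Delta<t-1$. Every class avoiding $A$ contains a nonadjacent pair $(x_i,y_i)$ of distinct points. Some $\Delta+2$ of these pairs have the same pair of colours. Among them, $x_1$ is nonadjacent to some $y_i$ with $i\ne1$. Then $(x_1,y_1)$ and $(x_1,y_i)$ have the same pattern, a contradiction. So $\Delta\ge t-1$.

Since $t=m^{\Omega(1)}$, neither bound can be replaced by $m^{o(1)}$.

### Proof of Corollary C

Let $G$ join distinct $E_2$-equivalent points, and let $A=\emptyset$. Colour connected tuples of length at most 2 by their equalities and their $E_1$-classes. This presentation has at most $k^3$ colours, degree at most $s^2$, and $\Gamma(t)\le2st$.

If arithmetic on the whole universe is interpretable, Theorem B(1) gives $N\le C(2s)^C\Phi_C(k^3,s^2)$. Since $s=N^{o(1)}$, for large $N$ we get
$$N\le\Phi_C(k^3,s^2)^2\le\Phi_{C'}(k,s)$$
with $C'$ constant. Increasing $C'$ handles the remaining values of $N$.

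Conversely, suppose $\Phi_C(k,s)\ge N$, and work in any ultraproduct with $N$ nonstandard. Since $\sigma(\mathcal R)\ge N/3$, Lemma 2 makes all sets definable. Lemma 3(c), applied to $E_1$, gives $k\in I$. Ordering a transversal of $E_1$ and using Lemma 3(a,b) gives $\operatorname{Pre}(N,k)$. Lemma 4, applied to $E_2$, gives $N\in I$. Lemma 1 and Łoś's theorem finish the proof. ∎
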